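\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Si}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{\Hom(\pi_1(\Si),G)}
\newcommand{\holC}{\Hom_{\cC}(\pi_1(\Si),G)}

\begin{document}

\title[Components of spaces of surface group representations]
{Connected components of spaces of surface group representations:
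an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho and Liu determined the connected components of the space of representations
of a surface group in a compact connected Lie group, with boundary holonomies
in prescribed conjugacy classes. Their argument rests on the connectedness
theorem for group-valued moment maps. We give a self-contained proof in which
that theorem is replaced by one Hessian computation and the fact that a
commutator of matrices has trace zero. The method also covers the connected
sums of two and of four projective planes, which their statement excludes.
\end{abstract}
\maketitle

\section{Introduction}

Goldman \cite{G2} counted the components of $\hol$ for a closed orientable
surface $\Si$ of genus at least two and $G=PSL(2,\R)$ or $PSL(2,\mathbb{C})$.
He conjectured that for a connected complex semisimple group the components
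are indexed by $\pi_1(G)$, and J.~Li \cite{Li} proved this. Ho and Liu studied
the problem for compact groups, first under restrictions on the group
\cite{HL1,HL2} and then in general \cite{HL3}. The purpose of this note is to
give a short elementary proof of the four main theorems of \cite{HL3}.

In these theorems $G$ is a compact connected Lie group, $G_{ss}=[G,G]$, and
$G$ acts on representations by conjugation. All surfaces are compact and
connected. We begin with closed surfaces, where the orientable case goes back
to Atiyah and Bott \cite{AB}.

\begin{thm}\label{thm:1}
If $\Si$ is closed and orientable of genus $\ell\geq 1$, then
$\pi_0(\hol/G)$ is in bijection with $\pi_1(G_{ss})$.
\end{thm}

\begin{thm}\label{thm:2}
If $\Si$ is the connected sum of $m\geq 2$ projective planes, then
$\pi_0(\hol/G)$ is in bijection with $\pi_1(G)/2\pi_1(G)$, where
$2\pi_1(G)$ is the subgroup of squares.
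\end{thm}

Now let $\Si$ have $r$ boundary circles, and let $\cC=(\cC_1,\ldots,\cC_r)$ be
conjugacy classes of $G$. Write $\holC$ for the space of representations that
send the $j$th boundary loop into $\cC_j$ for each $j$. The classes determine
a subgroup $J_\cC$ of $\pi_1(G_{ss})\subset\pi_1(G)$, whose definition is
recalled in Section \ref{sec:conj}.

\begin{thm}\label{thm:3}
Let $\Si$ be orientable, with $\ell\geq 1$ handles and $r$ boundary circles.
The condition $d_1\cdots d_r\in G_{ss}$ does not depend on the choice of
$d_j\in\cC_j$, and it holds exactly when $\holC/G$ is nonempty. In that case
there is a bijection
$$
\pi_0(\holC/G)\longrightarrow \pi_1(G_{ss})/J_\cC .
$$
\end{thm}

\begin{thm}\label{thm:4}
Let $\Si$ be the connected sum of $m\geq 2$ projective planes with $r$ open
discs removed. For every $\cC$ there is a bijection
$$
\pi_0(\holC/G)\longrightarrow \pi_1(G)/J'_\cC ,
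$$
where $J'_\cC$ is generated by $J_\cC$ and $2\pi_1(G)$.
\end{thm}

In \cite{HL3}, Theorems \ref{thm:2} and \ref{thm:4} are stated for
$m\neq 1,2,4$. The closed case with $m=4$ was added in \cite{HL4} by
Yang--Mills theory. Our main argument treats all $m\geq 3$ together. The case
$m=2$ takes one further lemma, and we know of no earlier treatment of it with
boundary conditions. The case $m=1$ must be excluded, since
$\Hom(\pi_1(\RP^2),SU(2))/SU(2)$ has two points.

The difficulty in all four theorems is concentrated in the following statement.

\begin{thm}\label{thm:fiber}
If $G$ is compact, connected and simply connected, then every fiber of the map
$\mu:G\times G\to G$, $\mu(a,b)=aba^{-1}b^{-1}$, is nonempty and connected.
\end{thm}

Nonemptiness is due to Got\^o \cite{Go}. Connectedness is a case of the
theorem of Alekseev, Malkin and Meinrenken on quasi-Hamiltonian spaces
\cite[Theorem 7.2]{AMM}, and this theorem is the input to \cite{HL3}. Its
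proofs \cite{MW,AMM,Sch,Me} use symplectic cross-sections over the Weyl alcove
and the convexity theory of Hamiltonian actions. Direct arguments are known
for $SU(2)$; see for instance \cite[Corollary 3.13]{MP}.

We prove both halves of Theorem \ref{thm:fiber} with calculus and linear
algebra. If $\phi$ is a function without critical points on an open subset of
$G$, then every critical point of $\phi\circ\mu$ has index at least two. The
reason is that, on a suitable subspace, the Hessian either vanishes or is a
commutator of two matrices. This bound forces the components of the fibers of
$\mu$ to form a connected covering space of $G$, which can have only one
sheet. No symplectic structure, gauge theory or root system is used.

Several ingredients have precedents. Deducing connectedness from the absence
of critical points of index one is the method of Atiyah \cite{At} and Kirwan
\cite{Ki}, and Bott, Tolman and Weitsman \cite{BTW} developed Kirwan's Morse
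theory for group-valued moment maps. Lemma \ref{lm:morse} is a variant of a
lemma from the proof of Bott periodicity \cite[\S 22]{Mi}. Agrachev \cite{Ag}
studies vector-valued maps through the indices of their scalar Hessians, and
the space of components of fibers appears in the local-to-global principle of
\cite{CDM}. The first derivative of $\mu$ is computed in \cite{G1}, and the
labeling of components by lifting to the universal cover is that of
\cite{HL1,HL3}. What we believe to be new is the index estimate of Lemma
\ref{lm:index} and the resulting proof of Theorem \ref{thm:fiber}.

Section \ref{sec:pre} fixes notation and proves a criterion for a smooth map
to have connected fibers. Section \ref{sec:simply} applies it to simply
connected groups. Section \ref{sec:general} deduces Theorems
\ref{thm:1}--\ref{thm:4}, and Section \ref{sec:moduli} restates them for flat
bundles. The statements of \cite{HL3} are completely proved by the end of
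Section \ref{sec:nonor}.

\section{Preliminaries}\label{sec:pre}

\subsection{Compact connected Lie groups}\label{sec:compact}
We use the standard structure theory \cite[Chapter V]{BD}. The universal
covering of a compact connected Lie group $G$ has the form
$$
\rho:\tG=\fz\times\tG_{ss}\longrightarrow G .
$$
Here $\fz$ is the center of the Lie algebra, regarded as an additive group,
and $\tG_{ss}$ is compact, simply connected and semisimple, with
$\rho(\tG_{ss})=G_{ss}$. The kernel $K=\Ker\rho$ is discrete and central. We
identify
$$
K=\pi_1(G),\qquad K_{ss}:=K\cap\tG_{ss}=\pi_1(G_{ss}).
$$

\subsection{Conjugacy classes}\label{sec:conj}
For each class $\cC_j$ of $G$, choose a conjugacy class $\cD_j$ of $\tG$ that
maps onto it. Then $\cD_j=\{\delta_j\}\times\cD_j'$, with $\delta_j\in\fz$ and
$\cD_j'$ a conjugacy class of $\tG_{ss}$. Put
$$
K_j=\{k\in K\mid k\cD_j=\cD_j\}\subset K_{ss}.
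$$
Any other choice of $\cD_j$ is a translate by an element of $K$ and gives the
same group $K_j$. For $k\in K$ the conjugacy classes $k\cD_j$ and $\cD_j$ are
equal or disjoint, so $\rho$ identifies $\cC_j$ with $\cD_j/K_j$. As in
\cite{HL3}, let $J_\cC=K_1\cdots K_r$. This group is trivial when $r=0$.

\begin{ex}
Let $G=SO(3)$, so that $\tG=SU(2)$ and $K=\{\pm1\}$. A class of $SU(2)$ is
preserved by $-1$ only if its trace is zero. Hence $J_\cC=K$ if some $\cC_j$
consists of half-turns, and $J_\cC$ is trivial otherwise.
\end{ex}

\subsection{Representation varieties}\label{sec:variety}
Every surface $\Si$ is a sphere with $\ell$ handles, $r$ holes and
$i\in\{0,1,2\}$ crosscaps. It is orientable when $i=0$, and otherwise
$m=2\ell+i$. Thus the hypothesis $\ell\geq1$ covers all the surfaces in
Theorems \ref{thm:1}--\ref{thm:4} except those with $m=2$.

Fix $\ell,r,i$. For a Lie group $G$, conjugacy classes $\cC$ and an element
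$z\in G$, let
$$
X_G(\cC;z)\subset G^{2\ell}\times\cC_1\times\cdots\times\cC_r\times G^i
$$
be the set of solutions of
\begin{equation}\label{eq:rel}
\prod_{h=1}^{\ell}[a_h,b_h]\ \prod_{j=1}^r d_j\ \prod_{n=1}^{i}c_n^2=z .
\end{equation}
The usual presentation of $\pi_1(\Si)$ gives $\holC=X_G(\cC;e)$. We write
$\pi_0$ for the set of connected components. For compact $G$ these varieties
are semialgebraic, so their components are also their path components.

\subsection{A criterion for connected fibers}
Manifolds have no boundary. The \emph{index} of a critical point, degenerate
or not, is the largest dimension of a subspace on which the Hessian is
negative definite.

\begin{lm}\label{lm:morse}
Let $f:P\to[0,\infty)$ be a smooth proper function on a nonempty connected
manifold. If every critical point with $f>0$ has index at least two, then
$f^{-1}(0)$ is nonempty and connected.
\end{lm}

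\begin{proof}
The function attains its minimum at a critical point of index zero, so the
minimum is $0$.

Let $c>0$ and $\Omega=\{f<c\}$. We claim that every point $p$ with
$f(p)\leq c$ lies in $\overline\Omega$ and has a neighborhood whose
intersection with $\Omega$ is connected. This is clear unless $p$ is critical
and $f(p)=c$. In that case take coordinates $(x,y)\in\R^2\times\R^{\dim P-2}$
centered at $p$ in which the Hessian in $x$ is negative definite at $p$.
Choose closed balls $D$, $D'$ about the two origins such that $f(\cdot,y)$ is
strictly concave on $D$ for all $y\in D'$. Then $f(x,0)<c$ for
$x\in D\setminus\{0\}$. Hence $p\in\overline\Omega$, and after shrinking $D'$
the connected set $\partial D\times D'$ lies in $\Omega$. Given
$(x,y)\in\Omega\cap(D\times D')$, draw a chord of $D$ through $x$. By
concavity, $f(\cdot,y)$ is nonincreasing along one of the two segments from
$x$ to the ends of the chord. This segment joins $(x,y)$ to
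$\partial D\times D'$ inside $\Omega$, and the claim follows.

Now take $p_0,p_1\in f^{-1}(0)$. Let $c$ be the infimum of those $t$ for which
$p_0$ and $p_1$ lie in one component $Z_t$ of $\{f\leq t\}$. The sets $Z_t$,
$t>c$, are nested, compact and connected, so their intersection $Z$ is a
connected subset of $\{f\leq c\}$ containing $p_0$ and $p_1$. Suppose $c>0$.
By the claim, each point of $Z$ lies in the closure of exactly one component
of $\Omega$, and this component is a locally constant function of the point.
So $p_0$ and $p_1$ lie in one component of the open set $\Omega$, and are
joined by a path on which $\max f<c$. This contradicts the choice of $c$.
Therefore $c=0$ and $Z\subset f^{-1}(0)$.
\end{proof}

\begin{df}
A smooth map $\mu:M\to N$ has \emph{property} (I) if, for every smooth
function $\phi$ without critical points on an open subset of $N$, all critical
points of $\phi\circ\mu$ have index at least two.
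\end{df}

\begin{pro}\label{pro:cover}
Let $\mu:M\to N$ be a smooth map with property {\rm(I)} between nonempty
compact connected manifolds. If $N$ is simply connected, then every fiber of
$\mu$ is nonempty and connected.
\end{pro}

\begin{proof}
Let $\hat N$ be the set of components of fibers of $\mu$, with the quotient
topology, and factor $\mu$ as $M\xrightarrow{q}\hat N\xrightarrow{\hat\mu}N$.
Let $U\subset N$ be an open set identified with $\R^{\dim N}$ by a chart, and
let $P$ be a component of $\mu^{-1}(U)$. The map $\mu:P\to U$ is proper. For
$y\in U$, Lemma \ref{lm:morse} applies to $f=|\mu-y|^2$ on $P$, and shows that
$P$ contains exactly one component of $\mu^{-1}(y)$. Thus
$\hat\mu:q(P)\to U$ is a continuous bijection. It is closed, because the
proper map $\mu:P\to U$ is closed, so it is a homeomorphism. The sets $q(P)$
are open and partition $\hat\mu^{-1}(U)$. Hence $\hat\mu$ is a covering map.
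Since $\hat N$ is nonempty and connected and $N$ is simply connected,
$\hat\mu$ is bijective.
\end{proof}

To verify property (I) we shall use a remark from linear algebra. Let $H$ be a
real symmetric bilinear form, and let $W$ be a subspace that meets the radical
of $H$ only in $0$. Then
\begin{equation}\label{eq:la}
H(w,w)\leq0\ \text{ for all }w\in W
\quad\Longrightarrow\quad \operatorname{index}H\geq\dim W .
\end{equation}
Indeed, diagonalize $H$. A vector of $W$ with no component in the negative
part can have none in the positive part, so it lies in the radical and is
zero. Hence $W$ projects injectively to the negative part.

\section{Simply connected case}\label{sec:simply}

Throughout this section $G$ is compact, connected and simply connected. Its
Lie algebra $\fg$ therefore has trivial center. Fix an invariant inner product
$\langle\,,\rangle$ on $\fg$.

\begin{lm}\label{lm:index}
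The commutator map $\mu:G\times G\to G$ has property {\rm(I)}.
\end{lm}

\begin{proof}
Let $f=\phi\circ\mu$, where $\phi$ has no critical points. We regard
$w=(u,v)\in\fg\oplus\fg$ as the left-invariant vector field with integral
curves $(ae^{tu},be^{tv})$, and put $A=\Ad(a^{-1})$, $B=\Ad(b^{-1})$.

\emph{Step 1: the first derivative.} We have $\mu=(ab)(ba)^{-1}$ and
\begin{equation}\label{eq:curves}
ae^{tu}be^{tv}=ab\,e^{tBu}e^{tv},\qquad be^{tv}ae^{tu}=ba\,e^{tAv}e^{tu}.
\end{equation}
So in the right trivialization of $TG$,
$$
d\mu(w)=\Ad(ab)Lw,\qquad\text{where}\quad Lw=(B-1)u-(A-1)v .
$$
Let $\eta(g)\in\fg\setminus\{0\}$ be the gradient of $\phi$ at $g$ in the same
trivialization, and put $\xi=\Ad(ab)^{-1}\eta(\mu(a,b))$. Then
\begin{equation}\label{eq:df}
df(w)=\langle\xi,Lw\rangle .
\end{equation}

From now on let $(a,b)$ be a critical point of $f$, with Hessian $H$. By
\eqref{eq:df}, $A\xi=B\xi=\xi$. Hence the nonzero skew operator $T=\ad\xi$
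commutes with $A$ and $B$, and both preserve the alternating form
$$
\omega(x,y)=\langle\xi,[x,y]\rangle=\langle Tx,y\rangle .
$$
The image $V$ of $T$ is stable under $A$, $B$ and $T$. On $V$ the operator $T$
is skew and invertible, so every nonzero $T$-stable subspace of $V$ has
dimension at least two.

\emph{Step 2: the second derivative.} Let $w=(u,v)\in\Ker L$, and put
$s=Bu+v=Av+u$. Denote differentiation along $w$ by a dot. Since $\dot\mu=0$,
the first identity in \eqref{eq:curves} gives $\dot\xi=[\xi,s]$. Also
$\dot A=-\ad(u)A$ and $\dot B=-\ad(v)B$. For any $w'=(u',v')$, differentiating
$df(w')=\langle\xi,Lw'\rangle$ along $w$ gives
\begin{align}
H(w,w')&=\omega\big(s,(B-1)u'-(A-1)v'\big)-\omega(v,Bu')+\omega(u,Av')\notag\\
&=\omega(Bu,Bu')-\omega(s,u')-\omega(Av,Av')+\omega(s,v')\notag\\
&=\omega(Bu,v')-\omega(Av,u').\label{eq:hess}
\end{align}
If $w$ lies in the radical of $H$, it follows that $TBu=TAv=0$. So the space
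$$
E=\Ker L\cap(V\oplus V)
$$
meets the radical only in $0$. By \eqref{eq:la}, it remains to find a subspace
of $E$ of dimension at least two on which $H(w,w)\leq0$.

\emph{Step 3: the trace.} Suppose that $B$ fixes a nonzero vector of $V$. Its
fixed space in $V$ is $T$-stable. So the vectors $(u,0)$ with $u\in V$ and
$Bu=u$ form a subspace of $E$ of dimension at least two, and $H$ vanishes on
it by \eqref{eq:hess}. The same reasoning applies to $A$.

We may therefore assume that $A-1$ and $B-1$ are invertible on $V$. Then $E$
is parametrized by $z=(B-1)u=(A-1)v\in V$. The Cayley transforms
$$
\alpha=(A+1)(A-1)^{-1},\qquad \beta=(B+1)(B-1)^{-1}
$$
are skew operators on $V$ that commute with $T$. In particular $T\beta$ is
symmetric. Substituting
$$
2Bu=\beta z+z,\quad 2u=\beta z-z,\quad 2Av=\alpha z+z,\quad 2v=\alpha z-z
$$
in \eqref{eq:hess}, we obtain
$$
H(w,w)=\tfrac12\langle T\beta z,\alpha z\rangle=\tfrac14\langle Qz,z\rangle,
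\qquad Q=(T\beta)\alpha-\alpha(T\beta).
$$
The operator $Q$ is symmetric. Being a commutator, it has trace zero, and so
it has an eigenvalue $\leq0$. Since $Q$ commutes with $T$, the corresponding
eigenspace has dimension at least two. This gives the required subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Combine Lemma \ref{lm:index} with Proposition \ref{pro:cover}.
\end{proof}

\begin{pro}\label{pro:simply}
If $\ell\geq1$, then $X_G(\cC;z)$ is nonempty and connected for all $\cC$ and
all $z\in G$.
\end{pro}

\begin{proof}
Forgetting $(a_1,b_1)$ maps the compact space $X_G(\cC;z)$ to the connected
manifold $G^{2\ell-2}\times\cC_1\times\cdots\times\cC_r\times G^i$. By
\eqref{eq:rel}, each fiber of this map is a fiber of $\mu$, so it is nonempty
and connected. A closed continuous surjection with connected fibers and
connected target has connected source.
\end{proof}

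\section{General case}\label{sec:general}

Let $G$ be any compact connected Lie group. With the notation of Section
\ref{sec:pre}, put $\delta=\delta_1+\cdots+\delta_r\in\fz$ and
$$
K^*=\begin{cases}\{(\kappa,z)\in K\mid\kappa=\delta\}& \text{if } i=0,\\
K& \text{if } i>0,\end{cases}
\qquad
\Lambda=\begin{cases}J_\cC& \text{if } i=0,\\ J'_\cC& \text{if } i>0.\end{cases}
$$

\begin{pro}\label{pro:general}
If $\ell\geq1$, the components of $\holC/G$ correspond bijectively to the
cosets of $\Lambda$ contained in $K^*$.
\end{pro}

\begin{proof}
For $k=(\kappa,z)\in K$ let $X_k=X_{\tG}(\cD;k)$. In
$\tG=\fz\times\tG_{ss}$, equation \eqref{eq:rel} splits into two independent
equations. The $\tG_{ss}$-part defines $X_{\tG_{ss}}(\cD';z)$, which is
nonempty and connected by Proposition \ref{pro:simply}. The $\fz$-part is the
affine equation $\delta+2\sum_{n=1}^i\gamma_n=\kappa$ on $\fz^{2\ell+i}$,
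where $\gamma_n$ is the $\fz$-coordinate of $c_n$. Hence $X_k$ is nonempty and
connected for $k\in K^*$, and empty for all other $k$.

The map
$$
p:\tG^{2\ell}\times\cD_1\times\cdots\times\cD_r\times\tG^i\longrightarrow
G^{2\ell}\times\cC_1\times\cdots\times\cC_r\times G^i
$$
induced by $\rho$ is the quotient by
$\Gamma=K^{2\ell}\times K_1\times\cdots\times K_r\times K^i$, so it is open.
The preimage of $X=X_G(\cC;e)$ is the disjoint union of the $X_k$, and each
$X_k$ is open in this union because $K$ is discrete. Thus the sets $p(X_k)$,
$k\in K^*$, are open in $X$, are connected, and cover $X$.

An element of $\Gamma$ leaves the commutators in \eqref{eq:rel} unchanged,
multiplies $d_j$ by an element of $K_j$, and multiplies $c_n^2$ by the square
of an element of $K$. It therefore carries $X_k$ onto $X_{k\lambda}$ for some
$\lambda\in\Lambda$, and every $\lambda\in\Lambda$ occurs. Consequently
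$p(X_k)$ and $p(X_{k'})$ are equal if $k'\in k\Lambda$ and disjoint otherwise.
These sets are therefore the components of $X$. Since $G$ is connected, it
preserves each of them, and their images are the components of $X/G$.
\end{proof}

\subsection{Orientable surfaces}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:3}]
Here $i=0$, so $K^*$ is either empty or a coset of $K_{ss}$. Take any
$d_j\in\cC_j$, with lifts $\tilde d_j\in\cD_j$. The $\fz$-coordinate of
$\tilde d_1\cdots\tilde d_r$ is $\delta$. So $K^*$ is nonempty exactly when
this product lies in $K\tG_{ss}=\rho^{-1}(G_{ss})$, that is, when
$d_1\cdots d_r\in G_{ss}$. In that case translation by an element of $K^*$
identifies $K^*/J_\cC$ with $K_{ss}/J_\cC$. Proposition \ref{pro:general} now
gives Theorem \ref{thm:3}, and Theorem \ref{thm:1} is the case $r=0$.
\end{proof}

\subsection{Nonorientable surfaces}\label{sec:nonor}

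\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:4} for $m\geq3$]
Here $\ell\geq1$ and $i>0$, so Proposition \ref{pro:general} identifies the
set of components with $K/J'_\cC$. This is Theorem \ref{thm:4}, and Theorem
\ref{thm:2} is the case $r=0$.
\end{proof}

\subsection{The Klein bottle}
This subsection treats the additional case $m=2$, in which $\ell=0$ and $i=2$.

\begin{lm}\label{lm:klein}
If $G$ is compact, connected and simply connected, then the map
$\nu(a,b)=a^2b^{-2}$ has property {\rm(I)}.
\end{lm}

\begin{proof}
We follow the proof of Lemma \ref{lm:index}, with $f=\phi\circ\nu$. From
$(ae^{tu})^2=a^2e^{tAu}e^{tu}$ and the same identity for $b$, we get
\eqref{eq:df} with
$$
Lw=(A+1)u-(B+1)v,\qquad \xi=\Ad(a^{-2})\eta(\nu(a,b)).
$$
At a critical point $A\xi=B\xi=-\xi$. So $A$ and $B$ anticommute with
$T=\ad\xi$ and reverse the sign of $\omega$. For $w\in\Ker L$, put
$z=(A+1)u=(B+1)v$. Then $\dot\xi=[\xi,z]$, and
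$$
H(w,w')=\omega(z,Lw')-\omega(u,Au')+\omega(v,Bv')
=\omega(Au,u')-\omega(Bv,v').
$$
This time let $V$ be an eigenspace of $T^2$ with nonzero eigenvalue. It is
stable under $A$, $B$ and $T$, and a multiple of $T$ is a complex structure on
it. As before, $E=\Ker L\cap(V\oplus V)$ meets the radical of $H$ only in $0$.

We have $H(w,w)=0$ on the subspace $E_0\subset E$ defined by $Au=-u$ and
$Bv=-v$. The orthogonal map $AB$ is complex linear on $V$, so its real
determinant, which is $(-1)^{\dim E_0}$, is positive. Hence $\dim E_0$ is
even, and \eqref{eq:la} finishes the proof if $E_0\neq0$.

If $E_0=0$, then $z\in V$ parametrizes $E$. The operators
$\alpha=(A-1)(A+1)^{-1}$ and $\beta=(B-1)(B+1)^{-1}$ are skew on $V$.
Substituting $2Au=z+\alpha z$, $2u=z-\alpha z$ and the analogous formulas for
$v$, we obtain
$$
H(w,w)=\tfrac14\langle Qz,z\rangle,\qquad Q=T(\alpha-\beta)+(\alpha-\beta)T .
$$
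The operator $Q$ is symmetric, and it commutes with $T$ because $T^2$ is
scalar on $V$. Its trace is zero, since conjugation by $A$ negates $T\alpha$
and conjugation by $B$ negates $T\beta$. So $Q$ has an eigenspace of dimension
at least two with eigenvalue $\leq0$, and \eqref{eq:la} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:4} for $m=2$]
By Lemma \ref{lm:klein} and Proposition \ref{pro:cover}, the map
$(c_1,c_2)\mapsto c_1^2c_2^2=\nu(c_1,c_2^{-1})$ on $\tG_{ss}\times\tG_{ss}$
has nonempty connected fibers. Forgetting $(c_1,c_2)$ in place of $(a_1,b_1)$
therefore proves Proposition \ref{pro:simply} for $\ell=0$, $i=2$. The proof
of Proposition \ref{pro:general} used $\ell\geq1$ only through Proposition
\ref{pro:simply}, so its conclusion holds here as well.
\end{proof}

\section{Moduli spaces of flat principal $G$-bundles}\label{sec:moduli}

Holonomy identifies $\holC/G$ with the moduli space of flat $G$-bundles on
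$\Si$ whose boundary holonomies lie in the classes $\cC_j$. Theorems
\ref{thm:3} and \ref{thm:4} thus count the components of that space.

Suppose that $\Si$ is closed. Principal $G$-bundles $P$ on $\Si$ are
classified by their obstruction class $o(P)\in H^2(\Si;\pi_1(G))$. This group
is $K$ when $\Si$ is orientable and $K/2K$ otherwise. The flat bundles defined
by points of $p(X_k)$ have obstruction class represented by $k$
\cite[Appendix A]{HL1}. Moreover $K_{ss}$ is the torsion subgroup of $K$,
because it is finite and $K/K_{ss}$ embeds in $\fz$. Write $\cM(P)$ for the
space of flat connections on $P$ modulo gauge equivalence. Section
\ref{sec:general} gives the following form of the results of
\cite[Section 5]{HL3}.

\begin{cor}
Let $P$ be a principal $G$-bundle over a closed surface $\Si$.
\begin{enumerate}
\item If $\Si$ is orientable of positive genus, then $\cM(P)$ is connected and
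nonempty when $o(P)$ is torsion, and is empty otherwise.
\item If $\Si$ is nonorientable, then $\cM(P)$ is nonempty. It is connected
provided that $\Si\neq\RP^2$.
\end{enumerate}
\end{cor}

The only point not covered above is nonemptiness for $\RP^2$. There
$X_k=\{c\in\tG\mid c^2=k\}$, which is nonempty because the exponential map of
$\tG$ is surjective.

\end{document}
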